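\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathcal H}
\newcommand{\Lie}{\mathcal L}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Curvature of the space of positive Lagrangians]{The curvature of the space of positive Lagrangians from Cartan's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Solomon's formula for the Riemann curvature of an exact isotopy class of positive Lagrangians in an almost Calabi--Yau manifold. On the total space of a two-parameter family of Lagrangians, the two covariant derivatives are vector fields, and the curvature is their Lie bracket. One identity of Cartan calculus, applied to the symplectic form, shows that the connection is torsion-free. The same identity, applied to the real part of the holomorphic volume form, gives the curvature.
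\end{abstract}

\maketitle

\section{Introduction}

\subsection*{The theorem}
Let $(X,\omega,J,\Omega)$ be an almost Calabi--Yau manifold, that is, a K\"ahler manifold of complex dimension $n$ with a nowhere vanishing holomorphic $n$-form $\Omega$. Put $g=\omega(\cdot,J\cdot)$ and
\[
\beta=\re\Omega .
\]
Both $\omega$ and $\beta$ are closed. Define $\rho>0$ by
$\rho^n\omega^n/n!=(-1)^{n(n-1)/2}(i/2)^n\,\Omega\wedge\overline\Omega$.
On an oriented Lagrangian $\Gamma\subset X$, let $\la\cdot,\cdot\ra$, $\nabla$ and $\vol$ denote the induced metric, gradient and volume form. The Lagrangian angle $\theta$ of Harvey and Lawson \cite{HL} is defined by
\[
\Omega|_\Gamma=e^{i\theta}\nu,\qquad \nu=\rho^{n/2}\vol .
\]
One calls $\Gamma$ \emph{positive} if $\beta|_\Gamma$ is a positive volume form, that is, if $\cos\theta>0$.

Let $\OO$ be a compactly supported exact isotopy class of positive Lagrangians diffeomorphic to a connected manifold $L$, which may be compact or not. For $\Gamma\in\OO$ put
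\[
\HH_\Gamma=
\begin{cases}
\{h\in C^\infty(\Gamma):\int_\Gamma h\beta=0\}&\text{if $L$ is compact,}\\
C_c^\infty(\Gamma)&\text{otherwise.}
\end{cases}
\]
The map $d$ is injective on $\HH_\Gamma$. (For disconnected $L$, normalize on each component; nothing below changes.) The \emph{velocity} of a path $\Gamma_s=f_s(L)$ in $\OO$ is the function $h\in\HH_{\Gamma_s}$ with
\begin{equation}\label{eq:vel}
\omega(\partial_sf,\cdot)|_{\Gamma_s}=dh .
\end{equation}
This identifies $T_\Gamma\OO$ with $\HH_\Gamma$, as in \cite{AS,So13}. Solomon's metric on $\OO$ is
\[
(h,k)=\int_\Gamma hk\,\beta .
\]
Our curvature convention is $R(h,k)=D_hD_k-D_kD_h-D_{[h,k]}$.

\begin{theorem}[Solomon {\cite[Theorems 1.1 and 4.1, Corollary 1.2]{So14}}]
The metric $(\cdot,\cdot)$ has a Levi-Civita connection. For $\Gamma\in\OO$ and $h,k,l,m\in\HH_\Gamma$, its curvature satisfies
\begin{equation}\label{eq:main}
(R(h,k)l,m)=-\int_\Gamma\sec\theta\,\big[\la dh,dm\ra\la dk,dl\ra-\la dh,dl\ra\la dk,dm\ra\big]\,\rho^{n/2}\vol .
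\end{equation}
In particular, all sectional curvatures are non-positive.
\end{theorem}

\subsection*{Previous work}
To my knowledge, the only proof in the literature is the original one in \cite{So14}. Later papers, such as \cite{SY17,SY20,Li,SYa}, quote the result from there. Chu, Collins and Lee \cite{CCL} proved non-positivity of the curvature for the mirror space of almost calibrated $(1,1)$-forms.

Solomon refines Weinstein's neighborhood theorem to obtain a chart on $\OO$ whose cotangent fibres meet $\Gamma$ orthogonally. He computes a full second covariant derivative in this chart, using the Levi-Civita connection of $X$, the second fundamental form of $\Gamma$, and the first variation of $\theta$. Antisymmetrization gives a pointwise formula for $R(h,k)l$. Integration by parts and several further cancellations then give \eqref{eq:main}.

\subsection*{What is new}
The contribution of this note is a simpler proof of the whole theorem, including the existence of the connection. We read off the torsion and the curvature directly from $d\omega=0$ and $d\beta=0$. The proof uses pointwise linear algebra, Cartan's formulas and Stokes' theorem. It needs no Weinstein neighborhood, no connection on $X$ or $\Gamma$, and no second fundamental form. No derivative of $\theta$, $\rho$, $g$ or $J$ is ever computed, and no result of \cite{So14} is used.

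The proof is Section~\ref{sec:proof}. Section~\ref{sec:more} records two by-products: Solomon's pointwise formula, and a curvature formula that needs no complex structure.

Two ideas are borrowed. The connection, and its description by deformation fields $v$ with $(\iota_v\beta)|_\Gamma=0$, are due to Solomon (\cite[\S5]{So13}, \cite[\S4]{So14}; see also \cite{SY17}). Computing the bracket of horizontal lifts from a closed form is modelled on the curvature identity for closed $2$-forms on symplectic fibrations (\cite[Ch.~1]{GLS}, \cite[Ch.~6]{MS}). Here we apply that idea to an $n$-form.

\section{Proof of the theorem}\label{sec:proof}

For vector fields $A,B$ and a closed form $\gamma$ on any manifold,
\begin{equation}\label{eq:cartan}
\iota_{[A,B]}\gamma=\Lie_A\iota_B\gamma-\Lie_B\iota_A\gamma+d\,\iota_B\iota_A\gamma .
\end{equation}
Indeed, $\iota_{[A,B]}\gamma=\Lie_A\iota_B\gamma-\iota_B\Lie_A\gamma$, and Cartan's formula gives
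$\iota_B\Lie_A\gamma=\iota_Bd\iota_A\gamma=\Lie_B\iota_A\gamma-d\iota_B\iota_A\gamma$.
We shall apply \eqref{eq:cartan} once to $\omega$ and once to $\beta$.

\subsection*{Step 1. Linear algebra}
Let complex numbers act on $TX$ through $J$. For $h\in\HH_\Gamma$ define a vector field along $\Gamma$ by
\[
v_h=c\,\nabla h,\qquad c=-i-\tan\theta=-ie^{-i\theta}\sec\theta .
\]
Then
\begin{align}
(\iota_{v_h}\omega)|_\Gamma&=dh, & \omega(v_h,v_k)&=0,\label{eq:om}\\
(\iota_{v_h}\beta)|_\Gamma&=0, & (\iota_{v_k}\iota_{v_h}\beta)|_\Gamma&=-\sec\theta\;\iota_{\nabla k}\iota_{\nabla h}\nu .\label{eq:be}
\end{align}
Indeed, since $\Gamma$ is Lagrangian, $\omega(v_h,\xi)=\omega(-J\nabla h,\xi)=dh(\xi)$ for $\xi\in T\Gamma$, and $\omega(v_h,v_k)=|c|^2\omega(\nabla h,\nabla k)=0$. This is \eqref{eq:om}. Since $\Omega$ is complex multilinear,
\[
(\iota_{v_h}\Omega)|_\Gamma=ce^{i\theta}\,\iota_{\nabla h}\nu,\qquad
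(\iota_{v_k}\iota_{v_h}\Omega)|_\Gamma=c^2e^{i\theta}\,\iota_{\nabla k}\iota_{\nabla h}\nu .
\]
The coefficients $ce^{i\theta}=-i\sec\theta$ and $c^2e^{i\theta}=-e^{-i\theta}\sec^2\theta$ have real parts $0$ and $-\sec\theta$. This is \eqref{eq:be}.

\subsection*{Step 2. The connection}
Let $\Gamma_p=f_p(L)$ be a smooth family in $\OO$, where $p=(s,t)$ ranges over an open set $P\subset\R^2$. Its total space
\[
M=\{(p,x):x\in\Gamma_p\}\subset P\times X
\]
is a manifold, diffeomorphic to $P\times L$, with fibres $\Gamma_p$ over $P$. Pull $\omega$ and $\beta$ back to $M$. A section of $T\OO$ along the family is a smooth function on $M$ whose restriction to each $\Gamma_p$ lies in $\HH_{\Gamma_p}$. As usual, if $L$ is non-compact, supports are compact locally uniformly in $p$. Let $h$ and $k$ be the velocities in the $s$ and $t$ directions, and let $l,m$ be arbitrary sections.

Any four tangent vectors at any $\Gamma\in\OO$ arise in this way. To see this, extend $h,k$ to functions $H,K$ with compact support in a tubular neighborhood of $\Gamma$. Use their Hamiltonian flows to set $\Gamma_{(s,t)}=\phi_H^s\phi_K^t(\Gamma)$ for small $s,t$. Transport $l,m$ by the same maps, and subtract their means if $L$ is compact.

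Now define
\[
A=(\partial_s,v_h),\qquad B=(\partial_t,v_k).
\]
These vector fields are tangent to $M$. Indeed, $(\partial_s,\partial_sf)$ is tangent to $M$. By \eqref{eq:vel} and \eqref{eq:om}, the difference $w=v_h-\partial_sf$ is $\omega$-orthogonal to the Lagrangian $\Gamma_p$, hence tangent to it. The same argument applies to $B$. Set
\[
D_sl=Al,\qquad D_tl=Bl .
\]
This rule makes sense along any path in $\OO$ and satisfies the Leibniz rule, and $v_h$ is linear in the velocity $h$. So it defines a connection, once we check in Step~3 that it preserves the normalization of $\HH_\Gamma$.\footnote{In the parametrization $f$ it reads $D_sl=\partial_sl+wl$, where $\iota_w\beta=-\iota_{\partial_sf}\beta$ on $\Gamma_p$ by \eqref{eq:be}. This is the definition of $D$ in \cite[\S4]{So14}.}

Write $\alpha\equiv\alpha'$ if two forms on $M$ have the same restriction to every fibre. By Step~1,
\begin{equation}\label{eq:equiv}
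\iota_A\omega\equiv dh,\qquad \iota_B\omega\equiv dk,\qquad \iota_B\iota_A\omega=0,\qquad \iota_A\beta\equiv\iota_B\beta\equiv0 .
\end{equation}
Since $A$ and $B$ project to $\partial_s$ and $\partial_t$, their local flows carry fibres to fibres. Hence $\Lie_A$ and $\Lie_B$ preserve the relation $\equiv$, as does $d$. Moreover, $Z=[A,B]$ projects to $[\partial_s,\partial_t]=0$, so $Z$ is tangent to the fibres.

\subsection*{Step 3. $D$ is the Levi-Civita connection}
By \eqref{eq:equiv}, $\Lie_A\beta=d\iota_A\beta\equiv0$. Differentiating along the flow of $A$, we get, for $u=l$ or $u=lm$,
\[
\partial_s\int_{\Gamma_p}u\,\beta=\int_{\Gamma_p}\Lie_A(u\beta)=\int_{\Gamma_p}(Au)\,\beta .
\]
The case $u=l$ shows that $D_s$ preserves the condition $\int l\beta=0$, and $D_s$ clearly preserves the support condition. The case $u=lm$ reads $\partial_s(l,m)=(D_sl,m)+(l,D_sm)$. The same holds for $D_t$, so $D$ is a metric connection on $T\OO$.

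Next take $\gamma=\omega$ in \eqref{eq:cartan}. The fibres are Lagrangian and $Z$ is tangent to them, so \eqref{eq:equiv} gives
\[
0\equiv\iota_Z\omega\equiv\Lie_A\,dk-\Lie_B\,dh=d(D_sk-D_th).
\]
Since $d$ is injective on $\HH_{\Gamma_p}$, we get $D_sk=D_th$. Thus $D$ is torsion-free. By Koszul's formula, it is the only torsion-free metric connection.

\subsection*{Step 4. The curvature}
By definition,
\[
R(h,k)l=D_sD_tl-D_tD_sl=Zl .
\]
Take $\gamma=\beta$ in \eqref{eq:cartan} and restrict to a fibre $\Gamma$. The two Lie derivative terms vanish there by \eqref{eq:equiv}, leaving
\begin{equation}\label{eq:Z}
\iota_Z(\beta|_\Gamma)=d\sigma,\qquad \sigma=(\iota_{v_k}\iota_{v_h}\beta)|_\Gamma .
\end{equation}
Since $\beta|_\Gamma$ has top degree, $(Zl)\beta=dl\wedge\iota_Z\beta$ on $\Gamma$. Stokes' theorem, applied to the compactly supported form $m\,dl\wedge\sigma$, therefore gives
\begin{equation}\label{eq:gen}
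(R(h,k)l,m)=\int_\Gamma m\,dl\wedge d\sigma=\int_\Gamma dm\wedge dl\wedge\sigma .
\end{equation}
By \eqref{eq:be}, $\sigma=-\sec\theta\,\iota_{\nabla k}\iota_{\nabla h}\nu$. Since $\nu$ has top degree, $\eta\wedge\iota_b\iota_a\nu=\eta(a,b)\,\nu$ for every $2$-form $\eta$ and all vectors $a,b$ on $\Gamma$. Hence
\[
(R(h,k)l,m)=-\int_\Gamma\sec\theta\;(dm\wedge dl)(\nabla h,\nabla k)\;\nu ,
\]
which is \eqref{eq:main}. (If $n=1$, then $\sigma=0$ and both sides vanish.) Finally, $\sec\theta>0$ and the Cauchy--Schwarz inequality give $(R(h,k)k,h)\le0$. \qed

\section{Two by-products}\label{sec:more}

\subsection*{The pointwise formula}
The proof above bypasses the pointwise formula \cite[Theorem 6.1]{So14}. We can recover it by solving \eqref{eq:Z} for $Z$.

On $\Gamma$, put $a=\nabla h$, $b=\nabla k$ and $\mu=\sec\theta\,\nu$. Then $\sigma=-\iota_b\iota_a\mu$ and $\beta|_\Gamma=\cos^2\theta\,\mu$. Define $\dv_\mu$ by $\Lie_a\mu=(\dv_\mu a)\mu$, so that
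\[
\Lie_a\iota_b\mu=\iota_{[a,b]}\mu+(\dv_\mu a)\,\iota_b\mu .
\]
Applying \eqref{eq:cartan} to $a$, $b$ and $\mu$ gives $d\sigma=\iota_Y\mu$, where
\[
Y=[a,b]+(\dv_\mu a)\,b-(\dv_\mu b)\,a .
\]
Thus $Z=\sec^2\theta\;Y$, that is,
\[
R(h,k)l=\sec^2\theta\,\big\la\,[\nabla h,\nabla k]+(\dv_\mu\nabla h)\nabla k-(\dv_\mu\nabla k)\nabla h,\ \nabla l\,\big\ra .
\]
With $\triangle=-\dv\nabla$ the Laplacian of $\Gamma$, the definition $\mu=\sec\theta\,\rho^{n/2}\vol$ gives
\[
\dv_\mu\nabla h=-\triangle h+\frac{n}{2\rho}\la d\rho,dh\ra+\tan\theta\,\la d\theta,dh\ra .
\]
Substituting this yields Solomon's formula term by term.

\subsection*{Dropping the complex structure}
Apart from the closedness of $\beta$, the almost Calabi--Yau structure entered only through Step~1. The argument therefore extends to the class of forms for which Solomon defined his generalization of the Calabi homomorphism \cite{So13}.

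\begin{proposition}
Let $(X,\omega)$ be a symplectic manifold of dimension $2n$, and let $\beta$ be a closed real $n$-form with $\omega\wedge\beta=0$. Define positivity, $\OO$, $\HH_\Gamma$ and $(\cdot,\cdot)$ using $\beta$. For each $h\in\HH_\Gamma$ there is a unique vector field $v_h$ along $\Gamma$ with $(\iota_{v_h}\omega)|_\Gamma=dh$ and $(\iota_{v_h}\beta)|_\Gamma=0$. The metric has a Levi-Civita connection, and
\[
(R(h,k)l,m)=\int_\Gamma dm\wedge dl\wedge\iota_{v_k}\iota_{v_h}\beta .
\]
\end{proposition}

\begin{proof}
The first condition determines $v_h$ up to a vector field tangent to $\Gamma$. Since $\beta|_\Gamma$ is a volume form, exactly one choice satisfies the second condition. It is linear in $h$ and smooth in families.

Expand $0=\iota_{v_k}\iota_{v_h}(\omega\wedge\beta)$ and restrict to $\Gamma$. The forms $\omega$, $\iota_{v_h}\beta$ and $\iota_{v_k}\beta$ restrict to zero, so only the term $\omega(v_h,v_k)\,\beta|_\Gamma$ survives. Hence $\omega(v_h,v_k)=0$. Thus \eqref{eq:om} and the first identity of \eqref{eq:be} hold. These are the only facts from Step~1 used in Steps~2--4 up to and including \eqref{eq:gen}.
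\end{proof}

\end{document}
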